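# Sharp thresholds for sparse reconstruction in Ising models and finitary factors of IID

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a ferromagnetic Ising model with zero-field susceptibility χ, and an independent random set of spins that contains each vertex with probability at most δ. We prove that these spins explain, on average, at most a fraction δχ of the variance or entropy of any function. The graph, temperature and external fields are arbitrary, and the bound is sharp in zero field. In particular, the reconstruction threshold of the critical planar model is $n^{1/4}$ spins. We also find the sharp threshold for finitary factors of IID with exponential tails, and prove that the planar plus phase admits sparse reconstruction. These results answer five questions of Galicza and Pete.

## 1. Introduction

Let $\sigma=(\sigma_v)_{v\in V}$ have law $\mu$, with $V$ finite. For $U\subseteq V$ and nonconstant $f$, put
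$$P_Uf=\mu[f\mid\sigma_U],\qquad \operatorname{clue}(f\mid U)=\frac{\operatorname{Var}(P_Uf)}{\operatorname{Var}f}.$$
Random sets $\mathcal U$ are always independent of $\sigma$. The *revealment* of $\mathcal U$ is $\max_v\mathbb P(v\in\mathcal U)$. Let $\kappa(\delta)$ be the supremum of $\mathbb E\operatorname{clue}(f\mid\mathcal U)$ over all $f$ and all $\mathcal U$ of revealment at most $\delta$.

A sequence of systems has *random sparse reconstruction* (RSR) if $\liminf\kappa_n(\delta_n)>0$ for some $\delta_n\to0$. It has *no RSR* if $\kappa_n(\delta_n)\to0$ whenever $\delta_n\to0$. For finite alphabets, restricting to Boolean functions gives the same notions [GP, Corollary 5.5]. Boolean functions are *non-degenerate* if their variances are bounded away from zero.

### Previous results

For product measures, $\kappa(\delta)\le\delta$ [GP, Theorem 1.2]. Galicza and Pete [GP] proved the following for dependent spins.

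- The Ising model has no RSR on boxes and tori of $\mathbb Z^d$ for $\beta<\beta_c$, or on bounded-degree graphs below the tree uniqueness threshold. For the Curie–Weiss model they found sharp thresholds for non-degenerate functions.
- On transitive graphs, diverging susceptibility implies sparse reconstruction of the magnetization.
- In the critical planar model of side $n$, the magnetization can be reconstructed from $\gg n^{1/4}$ spins. Odd functions cannot be reconstructed at revealment $\ll n^{1/8}/n^2$.
- For finitary factors of IID on $\mathbb Z_n^d$ with exponential tails, $o(n^d/\log^dn)$ spins cannot reconstruct a non-degenerate translation-invariant Boolean function.

Approximate Shearer inequalities are known under spectral independence on bounded-degree graphs [BCC]. Caputo, Chen and Parisi [CCP] later proved them without degree restrictions, under a spectral condition or up to the tree threshold. Such an inequality with constant $C$ gives $\kappa(\delta)\le1-(1-\delta)/C$. However, $C$ is at least the Glauber relaxation time, which no function of the susceptibility bounds in general: consider two strongly coupled spins. For one-point sets $\mathcal U$, entropy bounds of the kind below belong to the theory of entropic independence [AJK].

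### New results

A *ferromagnet* is a measure on $\{-1,1\}^V$ of the form
$$\mu(\sigma)\propto\exp\Big(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v\Big),\qquad J_{uv}\ge0,\quad h_v\in\mathbb R .$$
Boundary conditions are included in the fields. Let $G_{uv}$ be the expectation of $\sigma_u\sigma_v$ with the same couplings and **zero** field. Let $\chi$ be the largest eigenvalue of $G$. For transitive couplings, $\chi=\sum_vG_{uv}$ is the usual susceptibility. Write $\operatorname{Ent}f=\mu[f\log f]-\mu[f]\log\mu[f]$.

**Theorem 1.** Let $\mu$ be a ferromagnet, and let $\mathcal U$ be any random set, with revealment $\delta$. Put $D=\operatorname{diag}(\mathbb P(v\in\mathcal U))$, and let $\lambda\le\delta\chi$ be the spectral radius of $DG$. Then
$$\mathbb E\operatorname{Ent}(P_{\mathcal U}f)\le\lambda\operatorname{Ent}f\qquad\text{for all }f\ge0,\tag{1}$$
$$\mathbb E\operatorname{Var}(P_{\mathcal U}f)\le\lambda\operatorname{Var}f\qquad\text{for all }f.\tag{2}$$
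If $h=0$ and $|\mathcal U|\le1$, then $\lambda$ is the best constant in both inequalities.

Applying (1) to the conditional density of $\sigma$ given a variable $Z$, and averaging, gives $\mathbb E\,I(Z;\sigma_{\mathcal U})\le\delta\chi\,I(Z;\sigma)$. So the information-theoretic clue of [GP] is also at most $\delta\chi$.

**Theorem 2.** Let $\mu$ be a zero-field ferromagnet and $0<\delta\le1$.

(a) $\dfrac{\delta\chi}{1+\delta\chi}\le\kappa(\delta)\le\min(1,\delta\chi)$.

(b) Some Boolean function, taking each value with probability at least $3/32$, has expected clue at least $1-24/\sqrt{\delta\chi}$ from a Bernoulli($\delta$) set.

(c) Suppose that $J$ is invariant under a transitive group. The largest clue that a set of $k$ vertices can have about an invariant function lies between $x/(1+x)$ and $x$, where $x=k\chi/|V|$.

Thus $\chi$ determines the whole function $\kappa$ up to a factor of two.

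**Corollary 3.**

(a) A sequence of zero-field ferromagnets has no RSR if and only if $\chi_n$ is bounded.

(b) For the critical model on $\mathbb Z_n^2$, or on the free box of side $n$, we have $\kappa(\delta)\asymp\min(1,\delta n^{7/4})$. Moreover, every deterministic set $U$ satisfies
$$\operatorname{clue}(f\mid U)\le C|U|\,n^{-1/4}$$
if $f$ is any translation-invariant function on the torus, or the magnetization of the free or plus box.

(c) The free Ising measure on the $d$-regular tree, $d\ge3$, projected along any exhaustion, has no RSR if $(d-1)\tanh^2\beta<1$. It has RSR otherwise.

Part (b) answers [GP, Question 8.8]. Part (c) answers Question 8.9(a): the prediction made there is true except at the endpoint, where it is false.

Next, let $(\omega_v)$ be IID labels on $\mathbb Z_n^d$. A field $\sigma$ is a *finitary factor with exponential tails* if there are random radii $R_v$ such that:

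- the event $\{R_v\le r\}$, and the value of $\sigma_v$ on that event, are determined by the labels within $\ell^\infty$-distance $r$ of $v$;
- $\mathbb P(R_v>r)\le C_0e^{-c_0r}$.

This includes the finitary torus approximations [GP, Definition 4.2] of such factors on $\mathbb Z^d$.

**Theorem 4.**

(a) For every such field, every $|f|\le1$ and every $\mathcal U$ of revealment $\delta$,
$$\mathbb E\operatorname{Var}(P_{\mathcal U}f)\le C\Big(\delta\log n+\frac1{\log n}\Big),\qquad C=C(d,c_0,C_0).$$
Hence, for translation-invariant fields, $o(n^d/\log n)$ spins cannot reconstruct a non-degenerate translation-invariant Boolean function.

(b) Let $d\ge1$ and $a_n\to\infty$. There is a $\{0,1\}$-valued, translation-equivariant finitary factor on $\mathbb Z^d$ with exponential tails whose torus approximations have the following property. There are asymptotically balanced translation-invariant Boolean functions $f_n$, and sets $U_n$, with $|U_n|=o(n^d)$ and $\operatorname{clue}(f_n\mid U_n)\to1$. Moreover, $|U_n|\le a_nn^d/\log n$ for infinitely many $n$.

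Part (a) replaces $\log^dn$ by $\log n$, and part (b) shows that this is optimal. The approximations in (b) are regular, meaning that with high probability no coding error occurs anywhere. So (b) gives a negative answer to Question 8.6, which [GP] calls possibly its main open question.

**Theorem 5.** Let $\beta>\beta_c(\mathbb Z^2)$, and let $\nu_n$ be the Ising measure on $\mathbb Z_n^2$ conditioned on positive magnetization. Under $\nu_n$ there are asymptotically balanced translation-invariant Boolean functions $f_n$, and sets $U_n$, with $|U_n|=o(n^2)$ and $\operatorname{clue}(f_n\mid U_n)\to1$.

This answers Question 8.5.

**Proposition 6.** For any system with a finite alphabet, if $\kappa(\delta_0)\le1/2$, then $\kappa(\delta)\le\delta/\delta_0$ for all $\delta$.

So absence of RSR always gives a bound $C\delta$. This improves the bound $C\sqrt\delta$ of [GP, Corollary 3.11] and answers Question 8.2.

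## 2. Proof of Theorem 1

We use the FKG inequality and the following case of the theorem of Ding, Song and Sun [DSS, Theorem 1.1]. If $\rho$ has couplings $J$ and arbitrary fields, possibly with some spins other than $u$ pinned, then
$$\rho[\sigma_v\mid\sigma_u=1]-\rho[\sigma_v\mid\sigma_u=-1]\le2G_{uv}\qquad\text{for all }v.\tag{3}$$

The idea of deducing entropy contraction from contraction of the Lipschitz norm of $\log f$ is due to Caputo, Münch and Salez [CMS, CS]. Their criterion requires a $W_\infty$ coupling bound. For ferromagnets, the next lemma shows that the bound (3) on averages is enough.

For $g:\{-1,1\}^V\to\mathbb R$, let $\ell(g)$ be the vector with entries
$$\ell_v(g)=\tfrac12\max_\sigma|g(\sigma^v)-g(\sigma)|,$$
where $\sigma^v$ is $\sigma$ with the spin at $v$ flipped.

**Lemma 7.** For all $g$, $U$ and $u$,
$$\ell_u(\log P_Ue^g)\le\mathbf 1_{u\in U}\sum_vG_{uv}\,\ell_v(g).$$

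*Proof.* We may assume $u\in U$. Fix a configuration $\tau$ on $U\setminus\{u\}$, and let $\rho$ be $\mu$ conditioned on $\tau$. For a function $F$, let $\rho_F$ be the probability measure proportional to $e^F\rho$, and put
$$\Theta(F)=\frac12\log\frac{\rho_F(\sigma_u=1)}{\rho_F(\sigma_u=-1)}.$$
Then
$$\tfrac12\big(\log P_Ue^g(\tau,+1)-\log P_Ue^g(\tau,-1)\big)=\Theta(g)-\Theta(0).$$

Let $A(\sigma)=\sum_v\ell_v(g)\sigma_v$. The function $g-A$ is decreasing and $g+A$ is increasing. The measures $\rho_{\pm A}$ are pinned ferromagnets, and $\rho_g$ has density proportional to $e^{g\mp A}$ with respect to them. Hence FKG gives
$$\Theta(-A)\le\Theta(g)\le\Theta(A).$$
For every real $t$, (3) gives
$$\frac d{dt}\Theta(tA)=\frac12\big(\rho_{tA}[A\mid\sigma_u=1]-\rho_{tA}[A\mid\sigma_u=-1]\big)\le\sum_vG_{uv}\ell_v(g).$$
Integrating over $[0,1]$ and over $[-1,0]$ bounds $|\Theta(g)-\Theta(0)|$ as required. ∎

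Fix $\alpha>\lambda$. For a strictly positive probability density $f$, define
$$\Phi(f)=\mathbb E\operatorname{Ent}(P_{\mathcal U}f)-\alpha\operatorname{Ent}f .$$
We show that $\Phi\le0$ by an alternating maximization of Blahut–Arimoto type. Put
$$g=\alpha^{-1}\,\mathbb E\log P_{\mathcal U}f,\qquad f'=e^g/\mu[e^g].$$
Then
$$
\begin{aligned}
\Phi(f)&=\alpha\big(\mu[fg]-\operatorname{Ent}f\big)\\
&\le\alpha\log\mu[e^g]=\alpha\big(\mu[f'g]-\operatorname{Ent}f'\big)\\
&=\mathbb E\,\mu[P_{\mathcal U}f'\,\log P_{\mathcal U}f]-\alpha\operatorname{Ent}f'\le\Phi(f').
\end{aligned}
$$
Both inequalities express the nonnegativity of relative entropy. By Lemma 7 and the triangle inequality,
$$\ell(\log f')\le\alpha^{-1}DG\,\ell(\log f)$$
entrywise.

Let $f_0=f$ and $f_{k+1}=f_k'$. The matrix $\alpha^{-1}DG$ is nonnegative and has spectral radius less than one. So $\ell(\log f_k)\to0$. Since $\mu[f_k]=1$, it follows that $f_k\to1$ uniformly. Therefore $\Phi(f)\le\lim_k\Phi(f_k)=0$.

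Letting $\alpha\downarrow\lambda$ proves (1) for positive densities. Homogeneity and continuity extend it to all $f\ge0$. Applying (1) to $1+\varepsilon f$ and letting $\varepsilon\to0$ gives (2). Also $\lambda\le\|D\|\,\|G\|=\delta\chi$.

Finally, let $h=0$ and $|\mathcal U|\le1$. Then $\operatorname{Var}(P_{\{u\}}f)=\operatorname{Cov}(f,\sigma_u)^2$. So $f=\sum_va_v\sigma_v$ has expected clue $a^{\mathsf T}GDGa/a^{\mathsf T}Ga$, whose maximum over $a$ is $\lambda$. Thus (2) is optimal, and hence so is (1). ∎

## 3. Lower bounds and consequences

The lower bounds adapt the second-moment method of [GP, Section 3]. Let $f$ be centered, and let $Y$ be a function of $\mathcal U$, of $\sigma_{\mathcal U}$, and possibly of further sampling randomness independent of $\sigma$. Then $\mathbb E[fY]=\mathbb E[(P_{\mathcal U}f)Y]$, so Cauchy–Schwarz gives
$$\mathbb E\operatorname{Var}(P_{\mathcal U}f)\ge\frac{\mathbb E[fY]^2}{\mathbb E[Y^2]}.\tag{4}$$

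**Proof of Theorem 2.** Let $w\ge0$ be a unit eigenvector of $G$ with eigenvalue $\chi$. Let $\mathcal U$ be Bernoulli($\delta$), and put
$$S=\sum_vw_v\sigma_v,\qquad Y=\delta^{-1}\sum_{v\in\mathcal U}w_v\sigma_v .$$
Then $\mathbb ES^2=\chi$, $\mathbb E[Y\mid\sigma]=S$ and $\mathbb E(Y-S)^2\le1/\delta$.

(a) By (4), the expected clue of $S$ is at least $\chi/(\chi+1/\delta)$. The upper bound is Theorem 1.

(b) Lebowitz's inequality [Leb] bounds each zero-field four-point function by the sum over its three pairings. Since $w\ge0$, it gives $\mathbb ES^4\le3\chi^2$. By Paley–Zygmund and symmetry,
$$3/32\le\mu(S>t)\le1/2\qquad\text{for }0\le t\le\sqrt\chi/2 .$$
So $\mathbf 1_{S>t}$ has variance at least $1/12$ for these $t$. Moreover,
$$\int_{\mathbb R}\mathbb P(\mathbf 1_{S>t}\ne\mathbf 1_{Y>t})\,dt=\mathbb E|S-Y|\le\delta^{-1/2}.$$
Hence for some $t$ in this range, $\mathbf 1_{Y>t}$ estimates $\mathbf 1_{S>t}$ with mean square error at most $2/\sqrt{\delta\chi}$. The conditional expectation does at least as well.

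(c) A uniform random translate of a $k$-set has revealment $k/|V|$. All translates have the same clue about an invariant function, so Theorem 1 gives the upper bound.

For the lower bound, let $M$ be the average spin, and let $Y$ be the average of the spins at $k$ independent uniform vertices. Then $\mathbb E[MY]=\operatorname{Var}M=\chi/|V|$ and $\mathbb EY^2\le\chi/|V|+1/k$. Apply (4). ∎

**Proof of Corollary 3.** Part (a) follows from Theorem 2(a).

(b) We use the following known critical estimates; see [DHN, CGN] and [GP, Section 7.2].

- On the torus and the box, $\max_u\sum_vG_{uv}\le Cn^{7/4}$.
- On the torus and the free or plus box, the total spin $S$ has variance of order $n^{15/4}$.

They give $\chi\asymp n^{7/4}$, so Theorem 2 proves all claims except the last. For that, reveal the spins of $U$ one at a time. By (3), when $\sigma_u$ is revealed, the two possible new conditional means of $S$ differ by at most $2\sum_vG_{uv}$. Martingale increments are orthogonal, so
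$$\operatorname{Var}(P_US)\le\sum_{u\in U}\Big(\sum_vG_{uv}\Big)^2\le C|U|\,n^{7/2}.$$
Divide by $\operatorname{Var}S$.

(c) Put $b=d-1$ and $\theta=\tanh\beta$. On every finite subtree, the free measure is a zero-field ferromagnet with $G_{uv}=\theta^{\operatorname{dist}(u,v)}$.

Suppose $b\theta^2<1$. Let $w(v)=b^{-|v|/2}$, where $|v|$ is the distance to a fixed root. From $u$, at most $(d/b)b^{k-j}$ vertices $v$ are reached by $j$ steps towards the root followed by $k-j$ steps away from it. Each has $w(v)=b^{j-k/2}w(u)$. Hence
$$\sum_vG_{uv}w(v)\le\frac db\sum_{k\ge0}(k+1)(\theta\sqrt b)^k\,w(u).$$
By Schur's test, $\chi$ is bounded over all finite subtrees, and Theorem 1 applies.

Suppose $b\theta^2\ge1$. The restriction of $G$ to the sphere of radius $r$ has row sums at least $\sum_{j=1}^r(b-1)b^{j-1}\theta^{2j}\ge r/2$. So the top eigenvalue of $G|_{V_n}$ diverges along every exhaustion $(V_n)$. The lower bound in Theorem 2(a), with $w$ the top eigenvector of $G|_{V_n}$, gives RSR. ∎

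**Proof of Proposition 6.** We may assume $\delta\le\delta_0$. Let $\mathcal U$ have revealment at most $\delta$. Its largest expected clue is the top eigenvalue $\lambda$ of the self-adjoint operator $\mathbb EP_{\mathcal U}$ on centered functions. Assume $\lambda>0$, and let $f$ be a corresponding unit eigenfunction.

Take $k=\lfloor\delta_0/\delta\rfloor$ independent copies $\mathcal U_i$ of $\mathcal U$, and put $Y=\sum_iP_{\mathcal U_i}f$. Then
$$\mathbb E[fY]=k\lambda,\qquad\mathbb EY^2=k\lambda+k(k-1)\lambda^2.$$
The union of the copies has revealment at most $\delta_0$. So (4) gives $k\lambda/(1+(k-1)\lambda)\le1/2$. Thus $\lambda\le1/(k+1)\le\delta/\delta_0$. ∎

## 4. Finitary factors: proof of Theorem 4

We may take $n$ large. Let $r=2^{j_1}$ be the largest power of two with $r^d\le\log n$. We first show that vertices with large coding radius cannot crowd together.

**Lemma 8.** Let $Q$ be a box with sides at most $4\log^2n$, and let $X=\#\{v\in Q:R_v>r\}$. Then $\mathbb P(X>x)\le Ce^{-cx}$ for all $x$, with constants depending only on $d,c_0,C_0$.

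*Proof.* Identify a neighbourhood of $Q$ with a subset of $\mathbb Z^d$, and fix a large constant $j_0$. For $j_0\le j\le j_1$, let $\mathcal T_j$ be the set of dyadic cubes of side $2^j$ that contain a vertex counted by $X$. Put $H=\max_j2^j|\mathcal T_j|$. Then $X\le2^{dj_0}H$.

Consider the event that a given cube of side $2^j$ contains a vertex with $R_v>2^j$. It depends only on labels in the concentric cube of side $3\cdot2^j$. For $j\ge j_0$, its probability is at most
$$2^{jd}C_0e^{-c_02^j}\le e^{-c_02^{j-1}}.$$
Among any $N$ dyadic cubes of the same side, at least $3^{-d}N$ have pairwise disjoint enlargements. So each possible value of the sequence $(\mathcal T_j)$ with $H=y$ has probability at most $e^{-2\gamma y}$, where $\gamma=3^{-d}c_0/4$.

We now count these values. There are at most $(|Q|+1)^{y/r}$ choices of $\mathcal T_{j_1}$. Given $\mathcal T_{j+1}$, the set $\mathcal T_j$ is a subset of a family of at most $2^{d-j-1}y$ cubes. So the number of values is at most
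$$(|Q|+1)^{y/r}\,2^{2^{d-j_0}y}.$$
This is at most $e^{\gamma y}$ when $j_0$ and $n$ are large, since $\log(|Q|+1)=o(r)$. Thus $\mathbb P(H=y)\le e^{-\gamma y}$. Sum over the integers $y>2^{-dj_0}x$. ∎

**Proof of Theorem 4(a).** After centering and rescaling, assume $\mathbb Ef=0$ and $|f|\le1$. All norms are $L^2$ norms over the labels. Choose $t=\lceil A\log n\rceil$, with $A\ge1$ so large that $\mathbb P(\max_vR_v>t)\le1/n$.

*A random grid.* Choose $I\subset\mathbb Z_n$ consisting of intervals of length $2t+1$, separated by gaps of length between $\log^2n$ and $3\log^2n$. Let $\Gamma$ be an independent uniform translate of the set of vertices with at least one coordinate in $I$. Its revealment is at most $C/\log n$.

The complement of $\Gamma$ is a union of boxes $C_1,\dots,C_m$. Every ball of radius $t$ meets at most one of them. Let $Q_i$ be the $t$-neighbourhood of $C_i$, and let $X_i=\#\{v\in Q_i:R_v>r\}$.

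*Revealing more information.* Fix $\Gamma$ and $\mathcal U$. Let $W$ be the $r$-neighbourhood of $\mathcal U$, and let
$$E_i=\{R_u>r\text{ for some }u\in\mathcal U\cap Q_i\}.$$
This event is determined by the labels in $\Gamma\cup(W\cap C_i)$. Let $Y_i$ record the labels in $W\cap C_i$ and, if $E_i$ occurs, all labels in $C_i$. Let $\mathcal H$ be the σ-algebra generated by $\omega_\Gamma,Y_1,\dots,Y_m$.

For each $u\in\mathcal U$, the σ-algebra $\mathcal H$ determines whether $R_u\le t$ and, if so, the value of $\sigma_u$. Put $g=P_{\mathcal U}f$. Then $\tilde g=g\,\mathbf 1\{R_u\le t\text{ for all }u\in\mathcal U\}$ is $\mathcal H$-measurable, and
$$\|g\|^2=\mathbb E[fg]\le\mathbb E[f\tilde g]+\frac1n\le\big\|\mathbb E[f\mid\mathcal H]\big\|\,\|g\|+\frac1n .$$
Consequently
$$\|g\|^2\le\big\|\mathbb E[f\mid\mathcal H]\big\|^2+\frac2n.\tag{5}$$

*Reduction to one box.* Write $f=f_0+f_1+\dots+f_m$. Here $f_0=\mathbb E[f\mid\omega_\Gamma]$, and the $f_i$ are the martingale increments obtained by then revealing $\omega_{C_1},\omega_{C_2},\dots$ in order. We have $|f_i|\le2$ and $\sum_i\|f_i\|^2\le1$. The $f_i$ do not depend on $\mathcal U$.

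Given $\omega_\Gamma$, the pairs $(\omega_{C_i},Y_i)$ are independent. So for $i\ge1$, the variable $\mathbb E[f_i\mid\mathcal H]$ depends only on $\omega_\Gamma,Y_1,\dots,Y_i$, and has mean zero given $\omega_\Gamma,Y_1,\dots,Y_{i-1}$. Hence the variables $\mathbb E[f_i\mid\mathcal H]$, $0\le i\le m$, are orthogonal.

Enlarging $\mathcal H$ by all labels outside $C_i$ gives, for $i\ge1$,
$$\big\|\mathbb E[f_i\mid\mathcal H]\big\|^2\le\big\|\mathbb E[f_i\mid\omega_{C_i^c\cup W}]\big\|^2+\mathbb E[f_i^2\mathbf 1_{E_i}].\tag{6}$$

*Averaging over $\mathcal U$.* The set $W$ has revealment at most $(2r+1)^d\delta\le C\delta\log n$. Also $f_i$ has mean zero given $\omega_{C_i^c}$. So the bound $\kappa(\delta)\le\delta$ for product measures, applied inside $C_i$, shows that the first term of (6) averages to at most $C\delta\log n\,\|f_i\|^2$.

For the second term, $\mathbb P(E_i\mid\omega)\le\delta X_i$. By Lemma 8 we can choose a constant $A'$ with $\mathbb P(X_i>A'\log n)\le n^{-d-1}$. So the second term averages to at most $A'\delta\log n\,\|f_i\|^2+4n^{-d-1}$.

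Finally, by the product bound again, the average of $\|f_0\|^2$ over $\Gamma$ is at most $C/\log n$. Summing over the $m\le n^d$ boxes and using (5) proves the inequality. The statement about deterministic sets follows by taking a random translate. ∎

**Proof of Theorem 4(b).** Choose integers $2\le q_1<q_2<\cdots$, and put $L_k=q_k(k+1)-1$. Let the labels be fair bits, read along lines in the first coordinate direction.

*The factor.* Wherever the word $w_k=0^{L_k}1^{L_k}0^{L_k}$ occurs in $\omega$, define $\sigma$ on its block of ones to be
$$1^k\,0\,1^k\,0\cdots0\,1^k\qquad(q_k\text{ blocks of ones}).$$
Set $\sigma=0$ everywhere else.

If $\omega_v=0$, the coding radius is zero. If $v$ lies in a maximal run of $l$ ones, radius $2l$ suffices. Since $\mathbb P(l\ge s)\le s2^{-s}$, the radius has an exponential tail. On $\mathbb Z_n^d$, with probability tending to one, all radii are below $n/4$ and the rule is followed without error. We may work on this event.

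*The function.* Let $k$ be maximal with $64^{L_k}\le n$, and put $L=L_k$. Let $N$ be the number of occurrences of $w_k$ in $\omega$. The word $01^k0$ occurs in $\sigma$ exactly $q_kN$ times. So $(-1)^N$ agrees with a translation-invariant Boolean function $f_n$ of $\sigma$.

To see that it is asymptotically balanced, fix $\lfloor n/(3L)\rfloor$ disjoint segments of length $3L$ on one line. Mark the $(L+2)$-nd site of each. Call a segment *ready* if it agrees with $w_k$ away from the marked site. Segments are ready independently, each with probability at least $8^{-L}\ge n^{-1/2}$. So with probability tending to one, some segment is ready.

Flipping the marked bit of the first ready segment is a measure-preserving involution, and it changes $N$ by exactly one. Indeed, when that bit is 1, the segment is the only occurrence of $w_k$ containing it. When it is 0, it is an isolated zero and lies in no occurrence.

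*The sample.* On every line, let $U_n$ contain the intervals of length $2k+2$ that start at multiples of $\lfloor L/2\rfloor$. For large $n$, the central block of each occurrence of $w_k$ contains one of these intervals. In that interval we see the word $01^k0$.

Conversely, the ones of every observed word $01^k0$ lie in such a central block. Two sites of these blocks on a common line belong to the same block exactly when their distance is less than $L$. So $\sigma_{U_n}$ determines $N$, and $\operatorname{clue}(f_n\mid U_n)\to1$.

The density of $U_n$ is $O(k/L_k)=O(1/q_k)\to0$. For $n=64^{L_k}$ it is at most $Ck/\log n$, with $C$ absolute. Choose each $q_k$ so large that $a_n\ge Ck$ for this $n$. ∎

## 5. The plus phase: proof of Theorem 5

Let $\mu_n$ be the unconditioned torus measure, and let $Q_L=\{0,\dots,L-1\}^2$. Let $M_K$ be the average spin in $Q_K$. For a local function $g$, write $g_x$ for its translate by $x$. Put $\nabla_vg(\sigma)=g(\sigma^v)-g(\sigma)$ and $|\nabla g|^2=\sum_v(\nabla_vg)^2$.

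We use three standard facts.

**(F1)** Every Gibbs state on $\mathbb Z^2$ is a mixture of $\mu^+$ and $\mu^-$ (the Aizenman–Higuchi theorem; see [Aiz]). These two states are translation invariant and tail trivial, with $\mu^\pm[\sigma_0]=\pm m$ and $m>0$.

**(F2)** If $\psi$ is local and $\mu^\pm[\psi]<\varepsilon$, then for some $c>0$ and all large $L$,
$$\mu^+\Big(\sum_{x\in Q_L}\psi_x>\varepsilon L^2\Big)\le e^{-cL^2}.$$
This follows from (F1) and the large deviation upper bound for the empirical field, whose rate function vanishes only on Gibbs states [Geo, Chapter 15].

**(F3)** $\nu_n\to\mu^+$ locally, and $\nu_n\le3\mu_n$ for large $n$.

For completeness, here is a derivation of (F3). By (F1) and symmetry, $\mu_n\to\frac12(\mu^++\mu^-)$. The FK model on the torus dominates the free FK model in a box. With high probability the latter has a cluster of density at least $m-o(1)$ [CM]. So the average spin $M$ satisfies $\liminf\mu_n[M^2]\ge m^2$. By translation invariance,
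$$\mu_n[(M_K-M)^2]=\mu_n[M_K^2]-\mu_n[M^2],$$
which tends to zero as $n\to\infty$ and then $K\to\infty$. Thus $\{M>0\}$ is approximated by $\{M_K>0\}$, and (F3) follows.

The measures $\nu_n$ are translation invariant and $\mu^+$ is mixing. So (F3) gives a law of large numbers: the average of a fixed local function over a fixed sublattice converges in $\nu_n$-probability to its $\mu^+$-mean.

The next lemma uses a test function that favours a large minus droplet. This idea comes from Bodineau and Martinelli [BM], who credit a suggestion of Yau.

**Lemma 9.** For every $\varepsilon>0$, there are $L$ and a decreasing function $g$ of the spins in $Q_{2L}$ with the following property. If $Z=\sum_{x\in Q_L}g_x$ and $s^2=L^{-2}\operatorname{Var}_{\mu^+}Z$, then
$$\mathcal E:=\mu^+\Big[\Big(\sum_x\nabla_0g_x\Big)^2\Big]<\varepsilon s^2 .$$

*Proof.* Let $\vartheta$ equal 1 on $[-1,-m/2]$, equal 0 on $[m/2,1]$, and be linear in between. Put $\phi=\vartheta(M_K)$ and $\psi=\sum_x|\nabla_0\phi_x|$.

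The sum defining $\psi$ has $K^2$ terms, each at most $2/(mK^2)$. A term vanishes if the corresponding block average has absolute value at least $m/2+2/K^2$. So $\psi\le2/m$, and by the ergodic theorem we can fix $K$ such that
$$\mu^\pm[\psi^2]<\varepsilon,\qquad\mu^+[\phi]\le1/32,\qquad\mu^-[\phi]\ge3/4 .$$
For large $L\ge K$, define
$$T=\sum_{x\in Q_L}\phi_x,\qquad g=\exp\Big(\frac aL\big(T-L^2/4\big)_+\Big),\qquad a=64\beta+4 .$$

*The variance.* Markov's inequality for $L^2-T$ gives $\mu^-(T\ge L^2/2)\ge1/2$. The box $Q_{2L}$ has $8L$ boundary edges, so $\mu^+\ge e^{-32\beta L}\mu^-$ on events in that box. Hence
$$\mu^+[Z^2]\ge\mu^+[g^2]\ge\tfrac12e^{aL/2-32\beta L}=\tfrac12e^{2L}.$$
Always $Z\ge L^2$. Strict inequality forces $\sum_{x\in Q_{2L}}\phi_x>L^2/4$, which has $\mu^+$-probability at most $1/2$ by Markov's inequality. So Cauchy–Schwarz gives, for large $L$,
$$L^2s^2\ge\tfrac12\mu^+[(Z-L^2)^2]\ge\tfrac14\mu^+[Z^2].\tag{7}$$

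*The gradient.* We have $|\nabla_vT|\le\psi_v\le2/m$. So $|\nabla_vg|\le(2a/L)\,g\,\psi_v$ for large $L$. By (F2) applied to $\psi^2$,
$$|\nabla g|^2\le16a^2\varepsilon\,g^2$$
outside an event of probability $e^{-cL^2}$. Everywhere, $|\nabla g|\le2Le^{aL}$. Translation invariance now gives, as $L\to\infty$,
$$\mathcal E=\sum_{\|y\|_\infty<2L}\sum_v\mu^+[\nabla_vg\,\nabla_vg_y]\le16a^2\varepsilon\sum_{\|y\|_\infty<2L}\mu^+[g\,g_y]+o(1).$$
The $2L$-neighbourhood of $Q_L$ is a union of 25 translates of $Q_L$. Since $g\ge0$, translation invariance and Cauchy–Schwarz bound the last sum by $25\mu^+[Z^2]/L^2$.

By (7), $\mathcal E\le1600a^2\varepsilon s^2+o(1)$ and $s\to\infty$. As $a$ depends only on $\beta$, rescaling $\varepsilon$ proves the lemma. ∎

Fix $k\ge2$. Take $g$, $L$ and $s$ from Lemma 9, with $\varepsilon$ to be chosen. On the torus, put $F=\sum_xg_x$. We show that a sparse grid estimates $F$ more precisely than $F$ fluctuates.

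**Estimating $F$.** Let $U$ be the set of vertices of $Q_n$ with a coordinate divisible by $k$. Its density is at most $2/k+o(1)$. Put $\widehat F=\mu_n[F\mid\sigma_U]$.

Given $\sigma_U$, the components of $U^c$ are independent under $\mu_n$. Each has fewer than $k^2$ sites, so it satisfies a Poincaré inequality with a constant $C_k$ uniform in the boundary condition. By tensorization of variance,
$$\operatorname{Var}_{\mu_n}(F\mid\sigma_U)\le C_kW,\qquad W=\sum_v\mu_n[(\nabla_vF)^2\mid\sigma_U].$$

By the Markov property, all but $O(n)$ of the summands of $W$ are $k\mathbb Z^2$-translates of $k^2$ fixed local functions, each with $\mu^+$-mean $\mathcal E$. The remaining summands are bounded. So the law of large numbers gives $\nu_n(W>\varepsilon s^2n^2)\to0$.

The variable $W$ depends only on $\sigma_U$. Hence the conditional Chebyshev inequality and $\nu_n\le3\mu_n$ give, for every $\eta>0$,
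$$\nu_n\big(|F-\widehat F|>\eta sn\big)\le3C_k\varepsilon/\eta^2+o(1).\tag{8}$$

**Anticoncentration of $F$.** Let $R$ be a large multiple of $4L$. Place in the torus a periodic array of squares of side $R$, separated by corridors of width $2L$, leaving a remainder of $O(n)$ sites. Condition $\mu_n$ on all spins outside the squares.

The support of each $g_x$ meets at most one square. So $F$ becomes a constant plus a sum of independent variables, one for each square, bounded uniformly in $n$. Its conditional variance $\Sigma^2$ is a sum of translates of one local function.

Consider one square $A$, and tile its central square of side $R/2$ by $(R/2L)^2$ translates $y+Q_L$. All the $g_x$ are decreasing, so their conditional covariances are nonnegative by FKG. Hence $A$ contributes at least $\sum_y\operatorname{Var}(Z_y\mid\sigma_{A^c})$ to $\Sigma^2$.

By tail triviality and backward martingale convergence, each of these terms has $\mu^+$-mean at least $L^2s^2/2$ when $R$ is large. So each square contributes at least $R^2s^2/8$ in mean. There are at least $(4/9-o(1))\,n^2/R^2$ squares. By the law of large numbers,
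$$\nu_n\big(\Sigma^2\ge s^2n^2/20\big)\to1 .$$
On this event, the Berry–Esseen theorem shows that $F$ lies in any given interval of length $2\eta sn$ with conditional probability at most $4\eta+o(1)$. Using $\nu_n\le3\mu_n$ again, for every $\eta>0$,
$$\sup_b\,\nu_n\big(|F-b|\le\eta sn\big)\le12\eta+o(1).\tag{9}$$

**Conclusion.** Let $b$ be a median of $F$ under $\nu_n$, and put $f_n=\mathbf 1_{F>b}$. This function is translation invariant. By (9), $\nu_n(f_n=1)\to1/2$.

Take $\eta=1/k$ and $\varepsilon=\eta^3/C_k$. By (8) and (9), the guess $\mathbf 1_{\widehat F>b}$ is wrong with probability at most $15/k+o(1)$. So $\operatorname{clue}(f_n\mid U)\ge1-60/k-o(1)$, while $U$ has density at most $2/k+o(1)$. Letting $k=k(n)$ tend to infinity slowly enough proves Theorem 5. ∎
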